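# Hamiltonian structures of non-isospectral hierarchies associated with color Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-isospectral AKNS-type flows on an arbitrary quadratic color Lie (super)algebra, in any number of space dimensions. Such a flow shares a Hamiltonian structure with the isospectral hierarchy if and only if the vector field that moves the spectral parameter has a Jacobi multiplier rational in that parameter. In (1+1) dimensions we decide exactly which non-isospectral flows on $\mathfrak{sp}_1(6)$ are Hamiltonian, and show that generic ones have no Hamiltonian structure. Nevertheless, each of them is the restriction of a (2+1)-dimensional flow that is Hamiltonian for the canonical operator. The Hamiltonians are given by a non-isospectral trace identity.

## 1. Introduction

A hierarchy obtained from a zero curvature equation is usually put into Hamiltonian form by Tu's trace identity [3] or by the supertrace identity [4]. Both identities concern isospectral problems. They do not decide whether a flow that moves the spectral parameter is Hamiltonian.

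In reference [1], Yuan, Bi, Ruan and Zhang derived hierarchies with $\lambda_t=\sum\alpha^i(t)\lambda^{-i}$ on the color Lie algebra $\mathfrak{sp}_1(6)$. They stated that every flow is Hamiltonian for a constant operator $J$. In reference [2], Zhang developed the isospectral theory for general color Lie algebras. For non-isospectral flows, that paper derives a variational defect formula, gives Hamiltonians for translations of $\lambda$, and shows that dilations do not preserve $J$. For the scalar AKNS hierarchy, each master symmetry is known to be Hamiltonian for a higher Poisson operator; see [5]. Variable spectral parameters were studied in [6]. Their (2+1)-dimensional versions give the breaking soliton equations [7, 8, 9], which include scalar cases of the flows considered below.

In this paper we treat all spectral laws $\lambda_t+\sum_jh_j\lambda_{y_j}=f$ that are rational in $\lambda$. Put $X=f\partial_\lambda+\sum_j h_j\partial_{y_j}$, and let $R$ be the recursion operator. We prove the following.

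1. The flow is Hamiltonian for $\rho(R)^{-1}J$ if and only if $\operatorname{div}(\rho X)=0$. If no such $\rho\neq0$ exists, the flow shares no Hamiltonian structure with the isospectral hierarchy (Theorems 3.3 and 3.6).
2. The $n$-th flow of [1] has a Hamiltonian structure if and only if $\alpha^1,\dots,\alpha^n$ are constant multiples of one function. For $n\ge4$ and generic $\alpha^i$, even time-dependent invariant structures do not exist, and the bound $4$ is sharp (Theorems 4.2 and 4.3).
3. For every $n$ and arbitrary $\alpha^i(t)$, that flow is the restriction to $y=0$ of a (2+1)-dimensional flow that is Hamiltonian for $J$. For constant $\alpha^i$ the latter is bi-Hamiltonian and has infinitely many local conservation laws (Theorems 5.1 and 5.2).
4. With an explicit choice of integration constants, the Hamiltonian property for $J$ holds for compactly supported fields, with all boundary terms included (Theorem 5.3).

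The third result recovers, in one more dimension, the Hamiltonian form sought in [1]. It covers the dilations obstructed in [2] and spectral laws of every higher degree. The multiplier $\rho$ is analogous to the twist function of four-dimensional Chern–Simons theory, whose spacetime-dependent version is studied in [10].

Apart from Theorem 5.3, we work in formal variational calculus, as do [1, 2]. All non-existence statements refer to the class of operators defined in Section 2.

## 2. Preliminaries

**Definition 2.1** ([11]). Let $\Gamma$ be an abelian group and $\epsilon:\Gamma\times\Gamma\to\mathbb C^\times$ a bicharacter with $\epsilon(\mathbf a,\mathbf b)\epsilon(\mathbf b,\mathbf a)=1$. A *color Lie (super)algebra* is a $\Gamma$-graded algebra $\mathfrak g$ in which, for $e\in\mathfrak g_{\mathbf a}$ and $e'\in\mathfrak g_{\mathbf b}$,
$$[\![e,e']\!]=-\epsilon(\mathbf a,\mathbf b)[\![e',e]\!],\qquad [\![e,[\![e',e'']\!]]\!]=[\![[\![e,e']\!],e'']\!]+\epsilon(\mathbf a,\mathbf b)[\![e',[\![e,e'']\!]]\!].$$
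It is *quadratic* if it has a nondegenerate homogeneous form $\kappa$, of any degree, with
$$\kappa(e,e')=\epsilon(\mathbf a,\mathbf b)\kappa(e',e),\qquad\kappa([\![e,e']\!],e'')=\kappa(e,[\![e',e'']\!]).$$

Throughout, $\mathfrak g$ is finite-dimensional and quadratic. We fix $A\in\mathfrak g_{\mathbf 0}$ with $\operatorname{ad}A$ diagonalizable and nonzero.

As in [2], we absorb the commutation factor into the coefficients. Let $\Lambda$ be the algebra with infinitely many generators of each degree, subject only to $p'p=\epsilon(\mathbf a,\mathbf b)pp'$ for $p\in\Lambda_{\mathbf a}$, $p'\in\Lambda_{\mathbf b}$. On $G=\bigoplus_{\mathbf a}\Lambda_{\mathbf a}\otimes\mathfrak g_{\mathbf a}$ put
$$[pe,p'e']=pp'[\![e,e']\!],\qquad\langle pe,p'e'\rangle=pp'\kappa(e,e').$$
Then $G$ is an ordinary Lie algebra with a symmetric invariant $\Lambda$-valued form. Pairing with $p'e'$, where $p'$ is an unused generator, shows that the form is nondegenerate.

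Let $G_\mu$ be the eigenspaces of $\operatorname{ad}A$, and set
$$M=\bigoplus_{\mu\ne0}G_\mu,\qquad J=\operatorname{ad}A|_M .$$
The sum $G=G_0\oplus M$ is orthogonal, and subscripts $0$ and $M$ denote the two components. The field $u$ takes values in $M$.

For $\mathfrak{sp}_1(6)$ take $\kappa(e,e')=\operatorname{tr}(ee')$ and $A=\operatorname{diag}(I_3,-I_3)$. Then $G$ consists of the matrices of [1] with entries in $\Lambda$, under the ordinary commutator, and $J$ is the constant operator of [1].

To give a meaning to $\partial_x^{-1}$ we use the symbolic representation [12]. Let $y=(y_1,\dots,y_d)$. Fix a field $F\supset\mathbb C(y)$ of meromorphic functions of $y$ that is closed under differentiation. For $d=0$ we have $F=\mathbb C$.

**Definition 2.2.** A *$k$-linear expression* with values in $G$ is an element of
$$\operatorname{Hom}(M^{\otimes k},G)\otimes F(\xi_1,\dots,\xi_k)[x,\eta_1,\dots,\eta_k].$$
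Here $\xi_i$ and $\eta_i=(\eta_{i1},\dots,\eta_{id})$ stand for the $x$- and $y$-derivatives of the $i$-th argument. Coefficients are written to the left of derivatives.

An *expression* is a formal sum of such terms over $k\ge0$. A fixed number of its arguments are test fields $v,w,\dots$, and the others equal $u$ and are symmetrized. The term with $k=0$ is its *constant term*. Expressions with values in $M$ or $\Lambda$ are defined in the same way.

The total $x$-derivative is $\partial=\xi_1+\dots+\xi_k+\partial/\partial x$. For $k\ge1$, any rational function of $\partial$ is defined by a finite Taylor expansion in $\partial/\partial x$. Hence an $M$-valued expression without constant term can be substituted for an argument. We write $\delta_v$ for the derivative with respect to $u$ in the direction $v$.

A *density* is a $\Lambda$-valued expression of degree at least two whose denominators are prime to $\xi_1+\dots+\xi_k$. The pairing of two expressions without constant term is a density. The sign $\int$ denotes the class modulo total $x$- and $y$-derivatives of densities.

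On a density we may replace $\xi_k,\eta_k$ by minus the total derivatives of the remaining factors. This integration by parts preserves the class and annihilates total derivatives. It follows that an $M$-valued expression $E$ without constant term is determined by $\int\langle E,v\rangle$.

We use the usual calculus of functional forms [13]. In particular, $L_K=d\iota_K+\iota_Kd$, a closed one-form $\theta$ is the differential of $\int_0^1\theta_{\tau u}(u)\,d\tau$, and the inverse of a closed two-form is a Poisson operator.

**Definition 2.3.** An *operator* is an $M$-valued expression that is linear in one test field. A *Hamiltonian structure* of $u_t=K$ is a nonzero $t$-independent operator of one of two kinds:

- a Poisson operator $P$ with $K=P\,\delta H/\delta u$;
- an operator $S$ such that $\int\langle Sv,w\rangle$ is a closed two-form and $SK=\delta H/\delta u$.

The functional $H$ may depend on $t$.

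Operators may thus be nonlocal, degenerate, polynomial in $x$, and of infinite degree in $u$. A Hamiltonian structure is *invariant*, meaning that
$$L_KP=\delta_KP-K'P-PK'^*=0\quad\text{or}\quad L_KS=\delta_KS+SK'+K'^*S=0,\tag{1}$$
where $K'$ is the Fréchet derivative. Our non-existence proofs use only (1).

## 3. The multidimensional non-isospectral hierarchy associated with a color Lie algebra

Take $U=\lambda A+u$ and $D=\partial-\operatorname{ad}U$. A *spectral datum* is a pair $a=(X,B)$ with
$$X=f\partial_\lambda+\sum_jh_j\partial_{y_j},\qquad f,h_j\in F(\lambda),\qquad B\in G_0\otimes F(\lambda).$$
It may depend on $t$ as a parameter. Put $\operatorname{div}X=f_\lambda+\sum_j\partial_{y_j}h_j$. A *Jacobi multiplier* of $X$ is a nonzero $\rho\in F(\lambda)$ with $\operatorname{div}(\rho X)=0$.

On expressions without constant term, $D$ has the inverse
$$D^{-1}=\sum_{k\ge0}(D_0^{-1}\operatorname{ad}u)^kD_0^{-1},\qquad D_0=\partial-\lambda\operatorname{ad}A .$$
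We therefore let symbols depend rationally on $\lambda$, with two kinds of poles. *Fixed* poles are roots of polynomials in $F[\lambda]$. *Moving* poles are the points $\mu^{-1}\sum_{i\in I}\xi_i$, where $I\ne\emptyset$ and $\mu$ is an eigenvalue of $J$.

Write $E=E_++E_-$, where $E_-$ is the sum of the principal parts at the moving poles. Let $\operatorname{Res}E$ be the sum of the residues at those poles. If there are no fixed poles, $E_+$ is the usual polynomial part and $\operatorname{Res}E$ is the coefficient of $\lambda^{-1}$ at infinity.

**Lemma 3.1.** *If $E,E'$ have no constant term, then $\operatorname{Res}\langle E,E'\rangle$ is a density. Consequently $\int\operatorname{Res}$ annihilates the $x$-, $y$- and $\lambda$-derivatives of $\langle E,E'\rangle$.*

*Proof.* Each symbol has the form $p(\lambda)/\big(g(\lambda)\prod_i(\lambda-\zeta_i)\big)$, with $p$ polynomial in $\lambda$, $g\in F[\lambda]$ and moving poles $\zeta_i$. Its $\operatorname{Res}$ is the divided difference of $p/g$ at the $\zeta_i$. The only new denominators are the $g(\zeta_i)$. Each of these, like each old denominator, involves the arguments of only one of $E,E'$. It is therefore prime to the sum of all the $\xi_i$. ∎

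The stationary zero curvature equation $DV=XU$ has a unique solution with constant term $fxA+B$, namely
$$V_a=fxA+B+D^{-1}\Big(\sum_jh_ju_{y_j}+[u,fxA+B]\Big).\tag{2}$$
Put $K_a=[A,\operatorname{Res}V_a]$ and $W_v=D^{-1}v$. The expression $DV_{a-}$ has only moving poles and tends to $-K_a$ at infinity. It also equals $XU-DV_{a+}$, which has no moving poles. Hence
$$DV_{a+}-XU=K_a,\qquad W_{K_a}=-V_{a-}.\tag{3}$$
Thus $u_t=K_a$ is the compatibility condition of the non-isospectral problem
$$\phi_x=U\phi,\qquad\phi_t+X\phi=V_{a+}\phi .$$

The recursion operator is the standard one [14]:
$$RJw=w_x-[u,w]_M-[u,\partial^{-1}[u,w]_0].\tag{4}$$
For $0\ne g\in F[\lambda]$, the operator $g(R)$ is invertible because its value $g(\partial J^{-1})$ at $u=0$ is invertible.

Eliminating the $G_0$-component from $DW_v=v$ gives $(\lambda-R)[A,W_v]=-v$. So the $F$-linear map $\varphi\mapsto-\operatorname{Res}\varphi[A,W_v]$ sends $1$ to $v$ and turns multiplication by $\lambda$ into $R$. It follows that
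$$\varphi(R)v=-\operatorname{Res}\varphi\,[A,W_v]\qquad(\varphi\in F(\lambda)).\tag{5}$$
For $B=bA$, formulas (2) and (5) give the hierarchy
$$u_t=K_a=b(R)Ju+f(R)(xJu)-\sum_jh_j(R)u_{y_j}.\tag{6}$$
The flows $b(R)Ju$ form the *isospectral hierarchy*. They include $RJu=u_x$ and the nonlinear Schrödinger flow $Ru_x$.

The operator $\nabla_a=X-\operatorname{ad}V_a$ commutes with $D$. Varying $DV_a=XU$ gives $D\delta_vV_a=\nabla_av$, and therefore
$$\delta_vV_a=\nabla_aW_v.\tag{7}$$
The next statement is the usual commutation rule for additional symmetries, cf. [15, 8].

**Proposition 3.2.** *For $a=(X,B)$ and $c=(Y,C)$ put $[a,c]=([X,Y],\,XC-YB-[B,C])$. Then*
$$[K_a,K_c]:=\delta_{K_a}K_c-\delta_{K_c}K_a=K_{[a,c]}.$$

*Proof.* We have $XV_c-YV_a-[V_a,V_c]=V_{[a,c]}$, since both sides have the same constant term and $D$ maps both to $[X,Y]U$. By (3) and (7),
$$\begin{aligned}\delta_{K_a}V_c-\delta_{K_c}V_a&=\nabla_aV_{c-}-\nabla_cV_{a-}\\&=V_{[a,c]}-XV_{c+}+YV_{a+}+[V_{a+},V_{c+}]-[V_{a-},V_{c-}].\end{aligned}$$
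The three middle terms have no moving poles. The last term has only moving poles and is $O(\lambda^{-2})$. All four have zero $\operatorname{Res}$. ∎

We now derive the Hamiltonian structures. For $\rho\in F(\lambda)$ define
$$\theta_a(v)=\int\langle J^{-1}K_a,v\rangle=\int\operatorname{Res}\langle V_a,v\rangle,$$
$$\omega_\rho(v,w)=\int\langle J^{-1}\rho(R)v,w\rangle=-\int\operatorname{Res}\rho\,\langle W_v,w\rangle .$$
For $d=0$ and $\rho=\lambda^k$, the $\omega_\rho$ are the known symplectic forms of the isospectral hierarchy [14].

**Theorem 3.3.** *Each $\omega_\rho$ is a closed two-form, so the operators $g(R)J$, $g\in F(\lambda)$, are compatible Poisson operators. For every spectral datum $a=(X,B)$,*
$$\iota_{K_a}\omega_\rho=\theta_{\rho a},\qquad d\theta_a=\omega_{\operatorname{div}X},\qquad L_{K_a}\omega_\rho=\omega_{\operatorname{div}(\rho X)}.\tag{8}$$
*Hence $K_a$ is Hamiltonian for $\rho(R)^{-1}J$ if and only if $\rho$ is a Jacobi multiplier of $X$. The Hamiltonian is then $H_{\rho a}$, where*
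$$H_c=\int_0^1d\tau\int\langle u,J^{-1}K_c[\tau u]\rangle .\tag{9}$$

*Proof.* Skew-symmetry follows from $\langle W_v,w\rangle+\langle v,W_w\rangle=\partial\langle W_v,W_w\rangle$. For a third test field $z$ we have $\delta_zW_v=D^{-1}[z,W_v]$. Integration by parts gives
$$\delta_z\omega_\rho(v,w)=\int\operatorname{Res}\rho\,\langle[DW_z,W_v],W_w\rangle .$$
The cyclic sum over $z,v,w$ is $\int\operatorname{Res}\rho\,\partial\langle[W_z,W_v],W_w\rangle=0$. Thus $\omega_\rho$ is closed. The inverse of $\omega_{1/g}$ is $g(R)J$, and these operators are compatible because they depend linearly on $g$.

Since $V_{\rho a}=\rho V_a$, formula (3) gives
$$\omega_\rho(K_a,w)=\int\operatorname{Res}\rho\,\langle V_{a-},w\rangle=\theta_{\rho a}(w).$$
This is the first identity in (8).

For the second we use (7), the invariance of the form, and $[\nabla_a,D]=0$:
$$\begin{aligned}\langle\delta_vV_a,w\rangle-\langle\delta_wV_a,v\rangle&=X\langle W_v,w\rangle-\langle W_v,\nabla_aDW_w\rangle-\langle DW_v,\nabla_aW_w\rangle\\&=X\langle W_v,w\rangle-\partial\langle W_v,\nabla_aW_w\rangle .\end{aligned}\tag{10}$$
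Apply $\int\operatorname{Res}$. By Lemma 3.1 the last term disappears, and $X$ may be replaced by $-\operatorname{div}X$. This gives $d\theta_a=\omega_{\operatorname{div}X}$.

The third identity follows from Cartan's formula. Finally, $\omega_\varphi=0$ only if $\varphi=0$. So $\iota_{K_a}\omega_\rho$ is closed exactly when $\operatorname{div}(\rho X)=0$, and (9) is then its primitive. ∎

**Corollary 3.4 (non-isospectral trace identity).** *If the vector fields of $a$ and $c$ are divergence-free, then $\delta_{K_a}H_c=H_{[a,c]}$. In particular,*
$$H_{\partial_\lambda c}=-\int x\,\langle u,K_c\rangle .\tag{11}$$

*Proof.* We have $d(\delta_{K_a}H_c)=L_{K_a}\iota_{K_c}\omega_1=\iota_{[K_a,K_c]}\omega_1=dH_{[a,c]}$, and both functionals vanish at $u=0$. For (11) take $a=(\partial_\lambda,0)$, so that $K_a=xJu$ and $[a,c]=\partial_\lambda c$. ∎

For $c=(0,\lambda^nA)$ we have $\langle u,K_c\rangle=-\partial\operatorname{Res}\langle V_c,U_\lambda\rangle$, and (11) reduces to Tu's identity.

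We next show that operators of other forms give no further cases. The term of lowest degree in $u$ of an invariant operator is invariant under the linear part $\ell$ of the flow. On $G_\mu$, the operators $\partial/\mu$ and $-\mu x$ obey the same commutation rule as $\lambda$ and $\partial_\lambda$, and we identify them. The operator $\partial J^{-1}$ is self-adjoint and $xJ$ is skew-adjoint. So for the flow (6) we have, on $G_\mu$,
$$\ell=-X+\mu b,\qquad\ell^*=X+\operatorname{div}X-\mu b.\tag{12}$$

**Lemma 3.5.** *Let $n\ge2$. Let $Q\ne0$ be an operator, homogeneous of degree $k$ in $u$, that is invariant under $\ell_n=\partial^nJ^{1-n}$ in either sense of (1). Then $k=0$. If $n=2$, then $Q$ also commutes with $J$ and does not contain $x$.*

*Proof.* Since $\ell_n$ is skew-adjoint, the two conditions in (1) coincide. Take a nonzero component of $Q$ with arguments in $G_{\mu_0},\dots,G_{\mu_k}$ and values in $G_\nu$. Its symbol $p$ satisfies
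$$\Big(\sum_{i=0}^k\mu_i^{1-n}\xi_i^n-\nu^{1-n}\big(\xi_0+\dots+\xi_k+\partial/\partial x\big)^n\Big)p=0 .$$
The highest power of $x$ gives $\sum\mu_i^{1-n}\xi_i^n=\nu^{1-n}(\sum\xi_i)^n$. For $k\ge1$ the right side has mixed terms, so $k=0$. For $n=2$ we then get $\nu=\mu_0$ and $2\xi_0p_x+p_{xx}=0$. As $p$ is polynomial in $x$, this gives $p_x=0$. ∎

**Theorem 3.6.** *For any family of spectral data $a=(X,bA)$, for example one indexed by $t$, the following are equivalent.*

1. *The vector fields $X$ have a common Jacobi multiplier.*
2. *The flows $K_a$ and the whole isospectral hierarchy are Hamiltonian for one invertible Poisson operator.*
3. *Some nonzero operator is invariant under all the $K_a$, under $Ru_x$, and under $y_1Ju,\dots,y_dJu$.*

*Proof.* Theorem 3.3 gives 1 ⇒ 2, and (1) gives 2 ⇒ 3.

Assume 3, and let $Q$ be the lowest term of the operator. By Lemma 3.5, $Q$ is independent of $u$ and $x$ and commutes with $J$. It also commutes with each $y_jJ$, so it contains no $y$-derivatives. On some $G_\mu$ we can therefore write $Q=\sum_i\rho_iC_i\neq0$, with nonzero $\rho_i\in F(\lambda)$ and linearly independent $C_i\in\operatorname{End}G_\mu$. By (12),
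$$Q\ell+\ell^*Q=\sum_i\operatorname{div}(\rho_iX)\,C_i,\qquad\ell Q+Q\ell^*=\sum_i\rho_i^2\operatorname{div}(X/\rho_i)\,C_i .$$
Thus $\rho_1$ or $1/\rho_1$, according to the kind of operator, is a common multiplier. ∎

## 4. The (1+1)-dimensional non-isospectral hierarchy associated with a color Lie algebra

Take $d=0$. The hierarchy of [1] is given by $K_0=Ju$ and $K_n=RK_{n-1}+\alpha^n(t)\,xJu$. That is,
$$u_t=K_n=R^nJu+f(R)(xJu),\qquad f=\sum_{i=1}^n\alpha^i(t)\lambda^{n-i}.\tag{13}$$
We consider (13) on any $\mathfrak g$ as in Section 2. For these flows we can drop the requirement that a structure be shared with other flows.

We also allow operators with coefficients meromorphic in $t$. Such an operator is *invariant* if it is annihilated by $\partial_t+L_{K_n}$.

**Lemma 4.1.** *Let $n\ge2$, and suppose that (13) has a nonzero invariant operator. Then one of the equations*
$$s_t+fs_\lambda=mf_\lambda s\qquad(m\in\mathbb Z\setminus\{0\}),\tag{14}$$
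$$r_t+(fr)_\lambda=n\lambda^{n-1}\tag{15}$$
*has a nonzero solution rational in $\lambda$. The solution is independent of $t$ if the operator is.*

*Proof.* Let $Q$ be the lowest term in $u$ of the operator. Give each $\xi_i$ weight $1$ and $x$ weight $-1$, and expand the symbol of $Q$ in decreasing weights. The Lie derivative along $\ell_n$ raises the weight by $n$. The rest of $\partial_t+L_\ell$ raises it by at most $n-2$. So the top component of $Q$ is invariant under $\ell_n$, and Lemma 3.5 shows that $Q$ has degree zero in $u$.

Take a nonzero scalar component of a block $G_\mu\to G_\nu$ of $Q$, and denote it again by $Q$. In the variable $\lambda=\partial/\mu$ it is a differential operator $s\,\partial_\lambda^k+\cdots$ with rational coefficients and $s\ne0$. Put $\tilde f(\lambda)=\frac\nu\mu f(\frac\mu\nu\lambda)$ and $\tilde\mu=\mu^n\nu^{1-n}$. By (12), the two kinds of invariance read
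$$Q_t+(\tilde f\partial_\lambda-\tilde\mu\lambda^n)Q=Q(\partial_\lambda\circ f-\mu\lambda^n),$$
$$Q_t+(\partial_\lambda\circ\tilde f-\tilde\mu\lambda^n)Q=Q(f\partial_\lambda-\mu\lambda^n).$$
The terms of order $k+1$ give $\tilde f=f$. Those of order $k$ then give
$$s_t+fs_\lambda-mf_\lambda s=(\tilde\mu-\mu)\lambda^ns,$$
with $m=k+1$ in the first case and $m=k-1$ in the second. After division by $s$, the left side is $O(\lambda^{n-2})$. Hence $\tilde\mu=\mu$, and (14) holds if $m\ne0$.

If $m=0$, we are in the second case with $k=1$. When $s_\lambda\ne0$, differentiation shows that $s_\lambda$ solves (14) with $m=-1$. Otherwise $s$ is constant, and we may write $Q=\partial_\lambda-\mu r$. The terms of order zero then give (15). ∎

**Theorem 4.2.** *The flow (13) is Hamiltonian for $J$ if and only if $\alpha^1=\dots=\alpha^{n-1}=0$. It has some Hamiltonian structure if and only if $f=c(t)g(\lambda)$ with $g\ne0$. In that case $g(R)J$ is one.*

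*Proof.* The first assertion is Theorem 3.3 with $\rho=1$. If $f=c(t)g(\lambda)$, apply the same theorem with $\rho=1/g$; the Hamiltonian is in general a formal series.

Otherwise $n\ge2$, and $f$ takes linearly independent values $f_1,f_2$ at two times. A $t$-independent solution of (14) would be proportional to both $f_1^m$ and $f_2^m$, which is impossible.

A $t$-independent solution of (15) would satisfy $f_ir=\lambda^n+c_i$ with constants $c_i$. Since $\deg f_i<n$, it would have a pole at infinity. This contradicts $(f_1-f_2)r=c_1-c_2$. By Lemma 4.1 there is no Hamiltonian structure. ∎

Thus the Hamiltonian formula of [1] cannot hold for general $\alpha^i$. The obstruction uses only the linear part of the flow, so it does not depend on any convention for ordering graded fields.

**Theorem 4.3.** *Let $\alpha^1,\dots,\alpha^n$ be holomorphic in a disc. If $n\le3$, the flow (13) has three linearly independent, compatible, invariant Poisson operators, which may depend on $t$. If $n\ge4$ and the $\alpha^i$ satisfy no algebraic differential relation over $\mathbb C$, it has no nonzero invariant operator.*

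*Proof.* For $n\le3$, the equation $g_t+fg_\lambda-f_\lambda g=0$ is a linear ordinary differential equation on the polynomials of degree at most two. It has three independent solutions. For each of them, (8) gives
$$(\partial_t+L_{K_n})\omega_{1/g}=\omega_{(1/g)_t+(f/g)_\lambda}=0,$$
so $g(R)J$ is invariant.

Let $n\ge4$, and suppose that $s$ solves (14). On a smaller disc write $s=c(t)\prod_j(\lambda-\lambda_j(t))^{m_j}$, with distinct $\lambda_j$ and $m_j\ne0$. Dividing (14) by $s$ and taking residues gives $\dot\lambda_j=f(\lambda_j,t)$. Moreover
$$\frac{s_\lambda}s-m\frac{f_\lambda}f=-\frac{s_t}{sf}=O(\lambda^{-3}),$$
and the coefficient of $\lambda^{-2}$ gives $\sum_jm_j\lambda_j=-m\alpha^2/\alpha^1$.

Adjoin the $\lambda_j$ to the differential field generated by the $\alpha^i$ with $i\ne2$. The resulting field contains $\alpha^2$, is closed under $d/dt$, and has finite transcendence degree over the original field. The derivatives of $\alpha^2$ are therefore algebraically dependent over that field, contrary to the hypothesis.

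Suppose instead that $r$ solves (15). Comparing degrees shows that $r=r_1\lambda+r_0+r_{-1}\lambda^{-1}+\cdots$. The coefficient of $\lambda^{-1}$ in (15) shows that $r_{-1}$ is constant. The coefficients of $\lambda^{n-1},\lambda^{n-2},\lambda^{n-3}$ give
$$\alpha^1r_1=1,\qquad\alpha^1r_0+\alpha^2r_1=0,\qquad(n-2)(\alpha^1r_{-1}+\alpha^2r_0+\alpha^3r_1)=-\delta_{n,4}\,\dot r_1 .$$
So $\alpha^3$ is a rational function of $\alpha^1,\dot\alpha^1,\alpha^2$, again contrary to the hypothesis. Lemma 4.1 completes the proof. ∎

## 5. The (2+1)-dimensional non-isospectral hierarchy associated with a color Lie algebra

The (2+1)-dimensional problem of [1] uses the derivatives $\partial_y-\partial_x$ and $\partial_t-\partial_x$. Both annihilate $x+y+t$, so that variable is only a parameter. We instead let the second space variable enter through $X$.

Take $d=1$ and a polynomial $\psi(\lambda,y)$. The field $X_\psi=\psi_y\partial_\lambda-\psi_\lambda\partial_y$ is divergence-free, and (6) becomes
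$$u_t=b(R)Ju+\psi_y(R)(xJu)+\psi_\lambda(R)u_y .\tag{16}$$

**Theorem 5.1.** *Every flow (16), with arbitrary dependence of $\psi$ and $b$ on $t$, is Hamiltonian for $J$. In particular, let $f$ be as in (13) and put $\Phi=\int_0^\lambda f\,d\lambda$. Then*
$$u_t=R^nJu+f(R)(xJu)+yf_\lambda(R)u_y=J\frac{\delta H}{\delta u},\tag{17}$$
*where*
$$H=-\int x\Big\langle u,\ \frac{R^{n+1}Ju}{n+1}+\Phi(R)(xJu)+yf(R)u_y\Big\rangle .$$
*The restriction of (17) to $y=0$ is (13).*

*Proof.* The first assertion is Theorem 3.3 with $\rho=1$. Equation (17) is the case $\psi=yf$, $b=\lambda^n$. Its datum is $\partial_\lambda c$ for $c=(X_{y\Phi},\lambda^{n+1}A/(n+1))$, so (11) gives $H$. The operator $R$ contains no $y$-derivatives, so setting $y=0$ gives the closed equation (13). ∎

We shall use the Drinfeld–Sokolov dressing [16]. There are series $Z=\sum_{j\ge1}Z_j\lambda^{-j}$ in $M$ and $N=\sum_{j\ge1}N_j\lambda^{-j}$ in $G_0$, whose coefficients are differential polynomials in $u$ without constant term, such that
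$$\partial-U=e^{\operatorname{ad}Z}(\partial-\lambda A-N).\tag{18}$$
Indeed, $Z_1=-J^{-1}u$, and the coefficient of $\lambda^{-j}$ determines $JZ_{j+1}-N_j$ from earlier terms.

**Theorem 5.2.** *Let $\psi$ and $b$ be polynomials independent of $t$, with $\psi$ nonconstant, and put $a=(X_\psi,bA)$. The flows $\psi(R)^kK_a$, $k\ge0$, are linearly independent and commute. They are bi-Hamiltonian:*
$$\psi(R)^kK_a=J\frac{\delta H_{\psi^ka}}{\delta u}=\psi(R)J\frac{\delta H_{\psi^{k-1}a}}{\delta u}.$$
*They conserve the functionals $I_m=H_{(0,\psi^mA)}$, $m\ge0$, which are local, linearly independent and in involution.*

*Proof.* By (6), $\psi(R)^kK_a=K_{\psi^ka}$. Since $X_\psi\psi=0$, every integer power of $\psi$ is a Jacobi multiplier of $X_\psi$. Theorem 3.3 then gives both Hamiltonian forms.

For the same reason, all the data $\psi^ka$ and $(0,\psi^mA)$ commute. Proposition 3.2 and Corollary 3.4 give commutativity, conservation and involution. Linear independence follows from (12).

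Finally, $e^{\operatorname{ad}Z}A$ solves $DV=0$ and has constant term $A$. It is therefore the expansion of $V_{(0,A)}$ at infinity, and (9) shows that $I_m$ is local. ∎

So far, total $x$-derivatives have been discarded formally. For actual fields, nonlocal terms need not vanish at infinity, so the integration constants matter. We now choose them so that the boundary terms cancel.

Let $u\in C_c^\infty(\mathbb R^2)\otimes M$, let $\psi,b$ be polynomials, and put $X=X_\psi$ and $f=\psi_y$. We use Laurent series in $\lambda^{-1}$ and the group $\exp(\lambda^{-1}G[[\lambda^{-1}]])$. Solve $(\partial T_0)T_0^{-1}=N$ with $T_0=1$ for $x\ll0$, and put $T=e^ZT_0$. For $x\gg0$,
$$T=e^{\sigma(\lambda,y)},\qquad\sigma\in\lambda^{-1}G_0[[\lambda^{-1}]].$$

By (18), $Te^{\lambda xA}$ solves $\phi_x=U\phi$. Differentiating this equation shows that $W_v=(\delta_vT)T^{-1}$ solves $DW_v=v$. It also shows that
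$$V=(XT)T^{-1}+T\big((fx+b)A+B\big)T^{-1}$$
solves $DV=XU$ for every $G_0$-valued series $B(\lambda,y)$.

As in (3), $K=[A,\operatorname{Res}V]$ is a zero curvature flow. It vanishes outside the support of $u$, where $V$ lies in $G_0$. For $B=0$ it is (16) with $\partial^{-1}=\int_{-\infty}^x$. In general, $B$ collects the integration constants of the stationary equation.

**Theorem 5.3.** *Choose*
$$B=-\chi(\operatorname{ad}\sigma)X\sigma,\qquad\chi(z)=\frac1z-\frac1{e^z-1}=\frac12-\frac z{12}+\cdots .$$
*Then $K=J\,\delta H/\delta u$ on $C_c^\infty(\mathbb R^2)\otimes M$, where $H$ is given by (9) as an ordinary convergent integral.*

*Proof.* Only finitely many Laurent coefficients contribute, so the forms below are polynomial in $u$. It suffices to show that $\theta(v)=\operatorname{Res}\iint\langle V,v\rangle\,dx\,dy$ is closed. Put
$$(p,p')=\operatorname{Res}\int\langle p,p'\rangle\,dy,\qquad m_v=e^{-\sigma}\delta_ve^\sigma .$$
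Since $\operatorname{div}X=0$, the derivation $X$ is skew for this pairing.

Write $\theta=\theta^0+\pi$, where $\theta^0$ corresponds to $B=0$. Because $D(TBT^{-1})=0$,
$$\pi(v)=\operatorname{Res}\iint\partial\langle TBT^{-1},W_v\rangle\,dx\,dy=(B,m_v).$$

The operator $D$ is injective on series that vanish for $x\ll0$. Indeed, the leading coefficient of an element of its kernel lies in $G_0$ and is independent of $x$. So (7) and (10) hold for the solution with $B=0$.

For $x\gg0$ we have $W_v=e^\sigma m_ve^{-\sigma}$ and $\nabla_aW_w=e^\sigma(Xm_w)e^{-\sigma}$. Integrating (10) therefore leaves exactly one boundary term:
$$d\theta^0=-\Xi,\qquad\Xi(v,w)=(m_v,Xm_w).$$

Regard $\Xi$ as a form in the variable $\sigma$. It is the left-invariant form of the Lie algebra cocycle $(p,Xp')$, so it is closed. Put $z=\operatorname{ad}\sigma$, so that $m_v=\frac{1-e^{-z}}z\,\delta_v\sigma$. The homotopy $\sigma\mapsto\tau\sigma$ gives the following primitive of $\Xi$:
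$$\int_0^1\Big(\sigma,\ X\Big(\frac{1-e^{-\tau z}}{1-e^{-z}}\,m_v\Big)\Big)d\tau=-\big(X\sigma,\chi(-z)m_v\big)=-\big(\chi(z)X\sigma,m_v\big)=\pi(v).$$
Hence $d\theta=-\Xi+\Xi=0$. ∎

## Appendix A. The recursion operator and an explicit flow for $\mathfrak{sp}_1(6)$

Write $u=\begin{pmatrix}0&q\\r&0\end{pmatrix}$, where $q$ and $r$ are the $3\times3$ blocks of [1] that contain $u^1,\dots,u^6$ and $u^7,\dots,u^{12}$. Entries of different nonzero degrees anticommute. With this rule, the coefficients $d^1,e^1,f^1,g^1$ in the recursion of [1] vanish.

For $v\in M$ with blocks $(v_1,v_2)$ we have $Jv=(2v_1,-2v_2)$, and (4) gives
$$\begin{aligned}2(Rv)_1&=v_{1x}-q\,\partial^{-1}(rv_1+v_2q)-\partial^{-1}(qv_2+v_1r)\,q,\\2(Rv)_2&=-v_{2x}+r\,\partial^{-1}(qv_2+v_1r)+\partial^{-1}(rv_1+v_2q)\,r .\end{aligned}$$

Put $\mathcal N=x+\partial^{-1}(1+2y\partial_y)$ and $\mathcal E=1+x\partial+y\partial_y$. For $n=3$, the flow (17) is
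$$\begin{aligned}q_t&=\tfrac14(q_{xxx}-3q_xrq-3qrq_x)+\tfrac{\alpha^1}2\big((\mathcal Nq_x)_x-q\,\mathcal N(rq)-\mathcal N(qr)\,q\big)+\alpha^2\mathcal Eq+2\alpha^3xq,\\r_t&=\tfrac14(r_{xxx}-3r_xqr-3rqr_x)-\tfrac{\alpha^1}2\big((\mathcal Nr_x)_x-r\,\mathcal N(qr)-\mathcal N(rq)\,r\big)+\alpha^2\mathcal Er-2\alpha^3xr .\end{aligned}$$
Its Hamiltonian is
$$H=\int\operatorname{tr}\Big[\tfrac18(rq_{xxx}-3rq_xrq)-\tfrac{\alpha^1}8\big(2r_x\mathcal Nq_x+qr\,\mathcal N(qr)+rq\,\mathcal N(rq)\big)+\tfrac{\alpha^2}2\,r\,\mathcal Eq+\alpha^3xrq\Big].$$

The relation $\delta H=\frac12\int\operatorname{tr}(q_t\,\delta r-r_t\,\delta q)$ can be checked directly, because $\mathcal N$ is self-adjoint and $\mathcal E$ is skew-adjoint. Both properties fail if the terms in $y\partial_y$ are removed, in agreement with Theorem 4.2.

## References

[1] B. Yuan, Y. Bi, Y. Ruan, T. Zhang, Super integrable hierarchies associated with color Lie algebra, arXiv:2605.27897.

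[2] T. Zhang, Color Lie algebras and integrable Hamiltonian hierarchies, arXiv:2612.35221.

[3] G.-Z. Tu, The trace identity, a powerful tool for constructing the Hamiltonian structure of integrable systems, J. Math. Phys. 30 (1989) 330.

[4] W.-X. Ma, J.-S. He, Z.-Y. Qin, A supertrace identity and its applications to superintegrable systems, J. Math. Phys. 49 (2008) 033511.

[5] M. Błaszak, K. Marciniak, B. M. Szablikowski, Non-autonomous soliton hierarchies, arXiv:2407.08656.

[6] S. P. Burtsev, V. E. Zakharov, A. V. Mikhailov, Inverse scattering method with variable spectral parameter, Theor. Math. Phys. 70 (1987) 227.

[7] O. I. Bogoyavlenskii, Breaking solitons in 2+1-dimensional integrable equations, Russian Math. Surveys 45:4 (1990) 1.

[8] S. Kakei, T. Ikeda, K. Takasaki, Hierarchy of (2+1)-dimensional nonlinear Schrödinger equation, self-dual Yang–Mills equation, and toroidal Lie algebras, arXiv:nlin/0107065.

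[9] Solutions to nonlocal nonisospectral (2+1)-dimensional breaking soliton equations, arXiv:2110.00897.

[10] S. Komatsu, J. Sakamoto, A. Wallberg, M. Yamazaki, Time-dependent integrability from gauge theory, I, arXiv:2607.02648.

[11] V. Rittenberg, D. Wyler, Generalized superalgebras, Nucl. Phys. B 139 (1978) 189; M. Scheunert, Generalized Lie algebras, J. Math. Phys. 20 (1979) 712.

[12] A. V. Mikhailov, V. S. Novikov, Perturbative symmetry approach, J. Phys. A 35 (2002) 4775.

[13] I. Dorfman, Dirac Structures and Integrability of Nonlinear Evolution Equations, Wiley, 1993.

[14] V. S. Gerdjikov, G. Vilasi, A. B. Yanovski, Integrable Hamiltonian Hierarchies, Lecture Notes in Physics 748, Springer, 2008.

[15] A. Yu. Orlov, E. I. Schulman, Additional symmetries for integrable equations and conformal algebra representation, Lett. Math. Phys. 12 (1986) 171.

[16] V. G. Drinfeld, V. V. Sokolov, Lie algebras and equations of Korteweg–de Vries type, J. Soviet Math. 30 (1985) 1975.
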